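\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\sA}{\mathscr A}
\newcommand{\sC}{\mathscr C}
\newcommand{\sS}{\mathscr S}
\newcommand{\sW}{\mathscr W}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Aut}{\operatorname{Aut}}

\title{\bf Uniqueness of the infinite cluster at all times\\ in dynamical percolation}
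\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernoulli percolation on an amenable transitive graph has at most one infinite cluster almost surely. In dynamical percolation, where every edge is resampled at rate one, almost sure properties can fail at exceptional times. We prove that uniqueness never fails: on every amenable transitive graph and for every $p$, there is almost surely no time at which two infinite clusters coexist. This holds for both bond and site percolation. To our knowledge it is new even for critical percolation on $\Z^d$ with $3\leq d\leq 10$. We obtain the same conclusion on every unimodular transitive graph when $p\leq p_c$ or $p>p_u$.

These results follow from a dynamical two-arm estimate: the probability that a given edge joins two distinct clusters of size at least $n$ at some time in $[0,1]$ is at most $C(\log\log n)^2/\log n$. Its proof rests on a second-order version of Hutchcroft's two-ghost inequality.
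\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an infinite, connected, locally finite simple graph. In \textbf{Bernoulli-$p$ bond percolation} the edges of $G$ are independently open with probability $p$, and in \textbf{site percolation} the vertices are. We denote the law of either model by $\bP_p$ and call the components of the open subgraph \textbf{clusters}. The \textbf{critical probability} $p_c$ is the infimum of those $p$ for which an infinite cluster exists almost surely. We assume throughout that $G$ is \textbf{transitive}, meaning that $\Aut(G)$ has a single orbit on $V$. If $G$ is also \textbf{amenable}, meaning that it has finite sets of arbitrarily small boundary-to-volume ratio, then for each $p$ there is almost surely at most one infinite cluster. This is due to Aizenman, Kesten and Newman \cite{AKN} for $\Z^d$, and the argument of Burton and Keane \cite{BK} gives the general case; see \cite[Chapter 7]{LP}.

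In \textbf{dynamical percolation}, introduced by H\"aggstr\"om, Peres and Steif \cite{HPS}, we start from a sample of $\bP_p$ and resample each edge (or vertex) at the times of its own rate one Poisson process. The resulting process $(\omega_t)_{t\geq0}$ has law $\bP_p$ at every fixed time. An almost sure property of $\bP_p$ therefore holds at almost every time, but it may fail on a random null set of \textbf{exceptional times}. This really happens. Critical percolation on the triangular and square lattices has no infinite cluster, yet infinite clusters appear at exceptional times \cite{SSt,GPS}. It is natural to ask whether uniqueness can break down in the same way.

\begin{question}\label{q:main}
Can dynamical percolation on an amenable transitive graph have two infinite clusters at an exceptional time?
\end{question}

We show that it cannot. All results in this paper hold for both bond and site percolation.

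\begin{theorem}\label{thm:amenable}
Let $G$ be an amenable transitive graph and let $p\in[0,1]$. Then, almost surely, $\omega_t$ has at most one infinite cluster for every $t\geq0$.
\end{theorem}

Amenability enters only through static uniqueness and unimodularity, which is recalled in Section~\ref{sec:background}. Call $p\in(0,1)$ \textbf{admissible} if there is $\eps_0>0$ such that $\bP_q$ almost surely has at most one infinite cluster for every $q\in(p-\eps_0,p)$. Let $p_u$ be the infimum of those $p$ for which there is almost surely exactly one infinite cluster. On a unimodular transitive graph, $p\in(0,1)$ is admissible whenever $p\leq p_c$ or $p>p_u$, the latter by a theorem of H\"aggstr\"om and Peres \cite{HP}.

\begin{theorem}\label{thm:unimodular}
Let $G$ be a unimodular transitive graph and let $p$ be admissible. Then, almost surely, $\omega_t$ has at most one infinite cluster for every $t\geq0$.
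\end{theorem}

\begin{corollary}\label{cor:number}
Let $G$ be a unimodular transitive graph and let $p\notin\{p_c,p_u\}$. Then the number of infinite clusters of $\omega_t$ is almost surely constant in $t$.
\end{corollary}

Let us review what was known about Question~\ref{q:main}. Peres and Steif \cite{PS} answered it for $\Z^d$ when $p>p_c$. They also showed that on non-transitive trees the number of infinite clusters at $p_c$ can vary in time in complicated ways. At criticality, Schramm and Steif \cite{SSt} used the known critical exponents to exclude times with two infinite clusters for site percolation on the triangular lattice. For bond percolation on $\Z^2$ they excluded times with three infinite clusters. (Two can be excluded there by combining their method with the four-arm bound in Garban's appendix to \cite{SSm}.) In high dimensions the critical case holds for a different reason. It is shown in \cite{HPS} that there are no exceptional times of percolation if the percolation probability is $O(p-p_c)$, and this hypothesis is known for bond percolation on $\Z^d$ with $d\geq11$ \cite{FvdH}. We know of no earlier answer for critical percolation on $\Z^d$ with $3\leq d\leq10$, nor for general amenable transitive graphs at or above $p_c$.

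The static critical model is now much better understood. Critical bond percolation has no infinite cluster on $\Z^d$ for any $d\geq2$ \cite{Leder,WY}, or more generally on any quasi-transitive graph with $p_c<1$ \cite{OAI}, and a polynomial one-arm bound on $\Z^d$ appears in \cite{Poly}. These results concern a fixed time, and the planar case shows that statements of this kind do not rule out exceptional times. We do not use them.

Theorem~\ref{thm:unimodular} is a consequence of the following estimate. For bond percolation and an edge $e$, let $\sS_{e,n}$ be the event that the endpoints of $e$ lie in distinct clusters, each with at least $n$ vertices. For site percolation and a vertex $e$, let $\sS_{e,n}$ be the event that $e$ has neighbours in two such clusters. In both cases the clusters are allowed to be infinite.

\begin{theorem}\label{thm:dynamical}
Let $G$ be a unimodular transitive graph and let $p$ be admissible. There is a constant $C<\infty$ such that
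\[
\P\bigl(\omega_t\in\sS_{e,n}\text{ for some }t\in[0,1]\bigr)\leq C\,\frac{(\log\log n)^2}{\log n}
\]
for every $e$ and every $n\geq16$. The constant depends only on $p$, $\eps_0$ and the degree of $G$.
\end{theorem}

\noindent\textbf{Proof sketch.}
The two-ghost inequality, discussed below, bounds the static two-arm probability by $O(n^{-1/2})$. An event determined by $n$ edges may, however, decorrelate in time $n^{-1/2}$ even if it is monotone. A union bound over times thus fails at exactly the critical exponent, and we argue differently.

Couple all values of $p$ using uniform labels, and let $\tau$ be the first level at which the endpoints of $e$ are either connected or both in large clusters. On the two-arm event, either $\tau$ is very close to $p$, or $\tau$ is noticeably smaller than the level at which the endpoints actually become connected. The two-ghost inequality makes the second alternative so unlikely that it is not seen dynamically. For the first alternative, note that $\tau$ has to pass through the dyadic scales $|\tau-p|\approx2^{-k}$ on its way to $p$. By Russo's formula, the rate at which it crosses the $k$th scale is controlled by its density there, which we show is $O(\log k)$. These scales behave like resistors in series. Their total resistance is infinite, so the level $p$ has zero capacity.

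\subsection{A second-order two-ghost inequality}

Building on \cite{AKN}, Hutchcroft \cite{Hut} proved a two-arm bound valid at every parameter on every unimodular transitive graph. In one form, this \textbf{two-ghost inequality} says that an edge joins two distinct clusters of size at least $n$, at least one of them finite, with probability $O(n^{-1/2})$. His proof uses the mass-transport principle to bound the two-arm probability by the expectation of $|Z_T|/T$ over large finite clusters. Here $Z$ is the martingale that compares open and closed edges as a cluster is explored, and $T$ is the length of the exploration.

We differentiate the underlying identity in the parameter. This replaces $|Z_T|/T$ by $Z_T^2/T$, which can be controlled up to an iterated logarithm. For bond percolation, let $w_e(q)$ be the $\bP_q$-probability that, once $e$ is removed, its endpoints are either connected or both in infinite clusters.

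\begin{theorem}\label{thm:second}
Let $G$ be a unimodular transitive graph of degree $d$ and let $\rho\in(0,1/2)$. There is a constant $C=C(d,\rho)$ such that
\[
|w_e(q)-w_e(q')|\leq C\delta\log\log(1/\delta)
\]
for every edge $e$ and all $q,q'\in[\rho,1-\rho]$ with $0<\delta=|q-q'|\leq1/16$.
\end{theorem}

Up to an affine change, the average of $w_e$ over edges is the derivative of the number of clusters per vertex. Theorem~\ref{thm:second} is therefore closely related to the estimates on the second derivative of that function by Kesten \cite{Kes} and in \cite{AKN}. The idea of excluding exceptional times by means of regularity in $p$ comes from \cite{HPS}, where a Lipschitz bound is needed. Our main new step, carried out in Section~\ref{sec:dynamical}, shows that the weaker modulus of Theorem~\ref{thm:second} suffices.

\section{Unimodularity and a common setting for bonds and sites}\label{sec:background}

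Fix a root vertex $o$ and let $d\geq2$ be the degree of $G$. The graph $G$ is \textbf{unimodular} if it satisfies the \textbf{mass-transport principle}
\[
\sum_{v\in V}F(o,v)=\sum_{v\in V}F(v,o)
\]
for every $F:V^2\to[0,\infty]$ that is invariant under the diagonal action of $\Aut(G)$. Cayley graphs are unimodular, and so are amenable transitive graphs \cite{SW}. See \cite[Chapter 8]{LP} for details.

We treat both models at once using a standard hypergraph encoding. We have a set of \textbf{points} and a family of finite sets of points called \textbf{bonds}, each of which is independently open.
\begin{itemize}
\item For bond percolation, the points are the vertices of $G$ and the bonds are its edges.
\item For site percolation, the points are the edges of $G$. There is one bond for each vertex $v$, consisting of the edges incident to $v$.
\end{itemize}
In both cases a bond contains at most $d$ points, and a point lies in at least one and at most $d$ bonds.

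Two points are \textbf{connected} if they are equal or are joined by a chain of open bonds in which consecutive bonds intersect. From now on a cluster $K$ is an equivalence class of points, taken together with the open bonds it contains. We write $|K|$ for its number of points and $K_x$ for the cluster of $x$. For site percolation, the clusters that contain an open bond correspond bijectively to the usual open clusters. This correspondence preserves finiteness, and an open cluster with $n$ vertices yields a cluster with at least $dn/2\geq n$ points.

A bond \textbf{touches} $K$ if it contains a point of $K$. Let $a(K)$ and $b(K)$ be the numbers of open and closed bonds touching $K$, and set $T(K)=a(K)+b(K)$. For a finite cluster $K$ define
\[
h_q(K)=\sum_{e\text{ touching }K}\bigl(q-\omega(e)\bigr)=q\,b(K)-(1-q)\,a(K).
\]

Let $\eta$ be a uniformly random edge incident to $o$ for bond percolation, and the bond corresponding to $o$ for site percolation. We take $\eta$ independent of the configuration and include the average over $\eta$ in $\bE_q$. Each $\Aut(G)$-orbit of bonds contains $\eta$ with probability at least $1/d$. If $G$ is unimodular, then
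\begin{equation}\label{eq:mtp}
\E\sum_{e}F(\eta,e)=\E\sum_{e}F(e,\eta)
\end{equation}
for every diagonally invariant real function $F$ on pairs of bonds with $\E\sum_e|F(\eta,e)|<\infty$. For sites this is the mass-transport principle applied to the positive and negative parts of $F$. For bonds, apply the same reasoning to $(u,v)\mapsto\sum_{e\ni u}\sum_{e'\ni v}F(e,e')$.

Finally, fix a bond $e$ and distinct points $x,y\in e$. Write $K^e_x$ for the cluster of $x$ after $e$ has been declared closed. For $n\in\{1,2,\dots\}\cup\{\infty\}$ define
\[
\sC=\{K^e_x=K^e_y\},\qquad \sW_n=\sC\cup\bigl\{|K^e_x|\geq n\text{ and }|K^e_y|\geq n\bigr\}.
\]
These events are increasing and independent of $\omega(e)$, and $\sC\subseteq\sW_\infty\subseteq\sW_n$. For finite $n$, the event $\sW_n$ depends on finitely many bonds. Indeed, it fails exactly when one of the two clusters has fewer than $n$ points and does not contain both $x$ and $y$. The event $\sS_{e,n}$ is contained in the union of the events $\sW_n\setminus\sC$ over the at most $d^2$ choices of $x$ and $y$.

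\section{Proof of the second-order two-ghost inequality}\label{sec:static}

Throughout this section $G$ is unimodular and transitive. We prove the following proposition, whose second assertion contains Theorem~\ref{thm:second}.

\begin{prop}\label{prop:static}
For each $\rho\in(0,1/2)$ there is a constant $C=C(d,\rho)$ such that, for all $e,x,y$ as above and all $q,q'\in[\rho,1-\rho]$,
\begin{align}
\bP_q(\sW_n\setminus\sW_\infty)&\leq Cn^{-1/2}&&\text{for every }n\geq1,\label{eq:first}\\
|\bP_q(\sW_\infty)-\bP_{q'}(\sW_\infty)|&\leq C\delta\log\log(1/\delta)&&\text{if }0<\delta=|q-q'|\leq1/16.\label{eq:second}
\end{align}
\end{prop}

The bound \eqref{eq:first} is the two-ghost inequality of \cite{Hut}; a version for sites appears in \cite{TN}. We include its proof because it comes from the same two lemmas as \eqref{eq:second}. The first lemma is the mass-transport identity of \cite{Hut} with a general weight in place of the ghost field.

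Let $\varphi:\{1,2,\dots\}\to[0,1]$. Write $\Sigma_e(\omega)$ for the sum of $\varphi(|K|)$ over the finite clusters $K$ that touch $e$, and set
\[
\nabla_e\varphi=\Sigma_e(\omega\text{ with $e$ closed})-\Sigma_e(\omega\text{ with $e$ open}).
\]

\begin{lemma}\label{lem:identity}
For every $q\in(0,1)$,
\[
q(1-q)\,\bE_q[\nabla_\eta\varphi]=\bE_q\sum_{\substack{K\text{ finite}\\ \text{touching }\eta}}\varphi(|K|)\frac{h_q(K)}{T(K)}.
\]
\end{lemma}

\begin{proof}
Conditioning on the state of $e$ gives $\bE_q[(q-\omega(e))\Sigma_e]=q(1-q)\bE_q[\nabla_e\varphi]$. Define
\[
F(e,e')=\bE_q\sum_{\substack{K\text{ finite}\\ \text{touching $e$ and $e'$}}}\varphi(|K|)\frac{q-\omega(e)}{T(K)}.
\]
At most $d$ clusters touch $e$, and each cluster $K$ is touched by exactly $T(K)$ bonds. Hence $\sum_{e'}|F(e,e')|\leq d$ and $\sum_{e'}F(e,e')=\bE_q[(q-\omega(e))\Sigma_e]$. Summing over the first argument instead turns $q-\omega(e)$ into $h_q(K)$. The claim now follows from \eqref{eq:mtp}.
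\end{proof}

\begin{lemma}\label{lem:martingale}
Let $x$ be a point and $q\in(0,1)$, and write $T=T(K_x)$ and $h=h_q(K_x)$. For all integers $k\geq0$ and $m\geq1$,
\begin{align}
\bE_q\Bigl[\frac{|h|}{T}\one(2^k\leq T<2^{k+1})\Bigr]&\leq\sqrt2\cdot2^{-k/2},\label{eq:L1}\\
\bE_q\Bigl[\frac{h^2}{T}\one(T\leq m)\Bigr]&\leq1+\log(2+2\log_2m).\label{eq:L2}
\end{align}
\end{lemma}

\begin{proof}
Fix an enumeration of the bonds and explore $K_x$ as follows. At each step, reveal the first unrevealed bond that contains a point already known to be connected to $x$. The exploration lasts $T$ steps, and if $T<\infty$ it reveals exactly the bonds touching $K_x$. Let $Z_i$ be the sum of $q-\omega(e)$ over the first $i\wedge T$ revealed bonds. Then $Z$ is a martingale with increments in $[q-1,q]$, and $Z_T=h$ when $T<\infty$. The maximal Azuma--Hoeffding inequality gives
\begin{equation}\label{eq:azuma}
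\bP_q\bigl(2^k\leq T<2^{k+1},\ h^2/T\geq s\bigr)\leq\bP_q\Bigl(\max_{i\leq2^{k+1}}Z_i^2\geq s2^k\Bigr)\leq2e^{-s}.
\end{equation}
Integrating over $s$ shows that $\bE_q[(h^2/T)\one(2^k\leq T<2^{k+1})]\leq2$, and \eqref{eq:L1} follows by Cauchy--Schwarz. Summing \eqref{eq:azuma} over the at most $1+\log_2m$ values of $k$ with $2^k\leq m$ gives
\[
\bP_q\bigl(T\leq m,\ h^2/T\geq s\bigr)\leq\min\bigl\{1,(2+2\log_2m)e^{-s}\bigr\}.
\]
Integrating this over $s$ gives \eqref{eq:L2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:static}]
Constants in this proof depend only on $d$ and $\rho$. Every cluster touching $\eta$ is the cluster of one of the at most $d$ points of $\eta$, so sums over such clusters can be bounded using Lemma~\ref{lem:martingale}.

For \eqref{eq:first} we take $\varphi(i)=\min\{i/n,1\}$, a weight also used in \cite{WY}. Since $\varphi$ is increasing and subadditive, $\nabla_e\varphi\geq0$. We claim that $\nabla_e\varphi\geq1$ on $\sW_n\setminus\sW_\infty$. On this event $K_x^e$ and $K_y^e$ are distinct, both have at least $n$ points, and at least one is finite. If the cluster touching $e$ is infinite when $e$ is open, then $\nabla_e\varphi\geq1-0$. Otherwise both clusters are finite and $\nabla_e\varphi\geq2-1$. Since $|K|\leq d\,T(K)$, Lemma~\ref{lem:identity} and \eqref{eq:L1} give
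\[
\bP_q(\sW_n\setminus\sW_\infty)\leq d\,\bE_q[\nabla_\eta\varphi]\leq C\sum_{k\geq0}\min\{d2^{k+1}/n,1\}\,2^{-k/2}\leq Cn^{-1/2}.
\]

For \eqref{eq:second} we take $\varphi\equiv1$. Call two points of $e$ equivalent if, with $e$ declared closed, they are either connected or both in infinite clusters. Let $N_e$ be the number of equivalence classes. Suppose that, with $e$ closed, $f$ finite clusters and $i$ infinite clusters touch $e$. Then $N_e=f+\one(i\geq1)$ and $\nabla_e\varphi=f-\one(i=0)$, so that $\nabla_e\varphi=N_e-1$.

Opening more bonds coarsens the equivalence relation, and $\sW_\infty$ is the event that $x$ and $y$ are equivalent. Thus $N_e$ is decreasing, and it drops by at least one when $\sW_\infty$ starts to hold. Put $\Phi(q)=\bE_q[N_\eta-1]\in[0,d]$. The monotone coupling gives, for $q<q'$,
\begin{equation}\label{eq:Phi}
0\leq\bP_{q'}(\sW_\infty)-\bP_q(\sW_\infty)\leq\bE_q[N_e]-\bE_{q'}[N_e]\leq d\bigl(\Phi(q)-\Phi(q')\bigr).
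\end{equation}
It therefore suffices to bound the modulus of continuity of $\Phi$ on $[\rho,1-\rho]$, or equivalently that of $\Theta(q)=q(1-q)\Phi(q)$.

By Lemma~\ref{lem:identity}, $\Theta(q)$ is the expected sum of $h_q(K)/T(K)$ over the finite clusters touching $\eta$. For $m\geq16$, write $\Theta=\Theta_{\leq m}+\Theta_{>m}$ according to whether $T(K)\leq m$ or $T(K)>m$. Summing \eqref{eq:L1} gives
\begin{equation}\label{eq:tail}
|\Theta_{>m}(q)|\leq Cm^{-1/2}.
\end{equation}
The function $\Theta_{\leq m}$ is the average over $\eta$ of the finite sum
\[
\sum_K q^{a(K)}(1-q)^{b(K)}\frac{h_q(K)}{T(K)},
\]
taken over the possible clusters $K$ that touch $\eta$ and have $T(K)\leq m$. The logarithmic derivative of $q^{a(K)}(1-q)^{b(K)}$ is $-h_q(K)/(q(1-q))$, and the derivative of $h_q(K)$ is $T(K)$. Hence
\[
\Theta_{\leq m}'(q)=\bE_q\sum_{\substack{K\text{ touching }\eta\\ T(K)\leq m}}\left(1-\frac{h_q(K)^2}{q(1-q)T(K)}\right),
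\]
and \eqref{eq:L2} shows that $|\Theta_{\leq m}'(q)|\leq C\log\log m$. Combining this with \eqref{eq:tail} gives
\[
|\Theta(q)-\Theta(q')|\leq C\bigl(\delta\log\log m+m^{-1/2}\bigr).
\]
Taking $m=\lceil\delta^{-2}\rceil$ and using \eqref{eq:Phi} proves \eqref{eq:second}.
\end{proof}

\section{Proof of Theorem~\ref{thm:dynamical}}\label{sec:dynamical}

Let $U=(U_j)$ be independent uniform $[0,1]$ labels indexed by the bonds. Let $\omega^q=\omega^q(U)$ be the configuration in which $j$ is open when $U_j\leq q$. Resampling each label at rate one defines a stationary reversible process $(U(t))_{t\geq0}$, and $\omega_t=\omega^p(U(t))$ is dynamical percolation with parameter $p$. We work on a complete probability space, so that hitting events of Borel sets are measurable.

A function of the labels is \textbf{local} if it is bounded, measurable and depends on finitely many of them. Let $U^{(j)}$ be obtained from $U$ by resampling the label of $j$ independently. For local $f$ set
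\[
\Delta_jf=f(U)-f(U^{(j)}),\qquad\cE(f)=\sum_j\E\bigl[(\Delta_jf)^2\bigr],\qquad\|f\|^2=\E[f^2]+\cE(f).
\]
The pair $(U,U^{(j)})$ is exchangeable. Hence, for local $f$ and local $g\geq0$,
\begin{equation}\label{eq:exchange}
\E|\Delta_jf\,\Delta_jg|\leq\E\Bigl[|\Delta_jf|\bigl(g(U)+g(U^{(j)})\bigr)\Bigr]=2\,\E\bigl[|\Delta_jf|\,g(U)\bigr].
\end{equation}

We need two general lemmas. The first is the usual capacity bound, which we prove by the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}.

\begin{lemma}\label{lem:hitting}
If $f$ is local, then $\P\bigl(f(U(t))\geq1\text{ for some }t\in[0,1]\bigr)\leq8\|f\|^2$.
\end{lemma}

\begin{proof}
The labels on which $f$ depends form a stationary reversible jump process with bounded generator $\mathcal L$. The process
\[
M_t=f(U(t))-f(U(0))-\int_0^t\mathcal Lf(U(s))\,ds
\]
is a martingale. Its quadratic variation is the sum of the squared jumps of $f$, so $\E[M_1^2]=\cE(f)$. Let $\widehat M$ be the corresponding martingale for the time reversal of the process on $[0,1]$; it has the same law as $M$. At every $t\in[0,1]$ that is not a jump time,
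\[
2\bigl(f(U(t))-f(U(0))\bigr)=M_t-\bigl(\widehat M_1-\widehat M_{1-t}\bigr).
\]
The process is piecewise constant, so these times suffice to compute the supremum. By Doob's inequality, the $L^2$ norm of $\sup_{t\leq1}|f(U(t))|$ is at most $\E[f^2]^{1/2}+\frac52\cE(f)^{1/2}\leq\sqrt8\,\|f\|$. Now apply Markov's inequality.
\end{proof}

Let $\sA$ be an increasing event that depends on finitely many bonds. Let $\operatorname{Piv}_q(\sA)$ be the number of bonds, open or closed, that are pivotal for $\sA$ in $\omega^q$. Define the \textbf{threshold} and the \textbf{integrated pivotal count} of $\sA$ by
\[
\tau(\sA)=\int_0^1\one(\omega^q\notin\sA)\,dq,\qquad I(\sA)=\int_0^1\operatorname{Piv}_q(\sA)\,dq.
\]
Thus $\omega^q\in\sA$ implies $\tau(\sA)\leq q$, and $\omega^q\notin\sA$ implies $\tau(\sA)\geq q$. The threshold has no atoms in $(0,1)$, and $\P(\tau(\sA)\leq q)=\bP_q(\sA)$ for $q\in(0,1)$. Russo's formula states that $\E[\operatorname{Piv}_q(\sA)]=\frac{d}{dq}\bP_q(\sA)$.

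\begin{lemma}\label{lem:threshold}
Let $\sA$ be as above.
\begin{enumerate}
\item[(i)] For every Lipschitz function $g:[0,1]\to\mathbb R$, almost surely
\[
\sum_j\bigl|\Delta_j\,g(\tau(\sA))\bigr|\leq\int_0^1|g'(q)|\operatorname{Piv}_q(\sA)\,dq.
\]
\item[(ii)] $\P(I(\sA)>s)\leq2e^{-s/2}$ for every $s\geq0$. In particular, $\E[I(\sA)^2]\leq16$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $q$ lies strictly between the thresholds computed from $U$ and from $U^{(j)}$. Then exactly one of $\omega^q(U)$ and $\omega^q(U^{(j)})$ lies in $\sA$. These configurations differ only at $j$, so $j$ is pivotal in $\omega^q(U)$. Integrating $|g'|$ over such $q$ and summing over $j$ proves (i).

For (ii), regard $(\omega^q)_{0\leq q<1}$ as a Markov chain in which each closed bond opens at rate $1/(1-q)$. When $\omega^q\notin\sA$, the pivotal bonds are closed, and the chain enters $\sA$ exactly when one of them opens. Consequently
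\[
\one(\omega^q\notin\sA)\exp\left(\int_0^q\frac{\operatorname{Piv}_r(\sA)}{1-r}\,dr\right)
\]
is a nonnegative martingale on $[0,1)$ with initial value at most one. Doob's maximal inequality gives
\[
\P\left(\int_0^{\tau(\sA)}\operatorname{Piv}_r(\sA)\,dr>s\right)\leq e^{-s}.
\]
If we instead let $q$ decrease from $1$, each open bond closes at rate $1/q$. While $\omega^q\in\sA$ the pivotal bonds are open, so the same argument gives the same bound for the integral over $[\tau(\sA),1]$. A union bound completes the proof.
\end{proof}

The next proposition implies Theorem~\ref{thm:dynamical}, by the last sentence of Section~\ref{sec:background}.

\begin{prop}\label{prop:dynamical}
Let $G$ be a unimodular transitive graph and let $p$ be admissible. There is a constant $C=C(d,p,\eps_0)$ such that, for all $e,x,y$ and all $n\geq16$,
\[
\P\bigl(\omega_t\in\sW_n\setminus\sC\text{ for some }t\in[0,1]\bigr)\leq C\,\frac{(\log\log n)^2}{\log n}.
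\]
\end{prop}

\begin{proof}
Constants in this proof depend only on $d$, $p$ and $\eps_0$. Set
\[
\rho=\tfrac12\min\{p,1-p\},\qquad L=\bigl\lfloor\tfrac1{10}\log_2n\bigr\rfloor,\qquad\eps=2^{-2L}\geq n^{-1/5}.
\]
By increasing $C$, we may assume that $n$ is large enough that $L\geq5$, $2^{-L}\leq\rho$ and $\eps<\eps_0$.

Let $\sC_R$ be the event that $x$ and $y$ are joined by a chain of at most $R$ open bonds, none of which is $e$. Each $\sC_R$ is increasing and depends on finitely many bonds, and $\sC_R\uparrow\sC\subseteq\sW_n$ as $R\to\infty$. Write
\[
\tau=\tau(\sW_n),\quad I=I(\sW_n),\qquad\tau_R=\tau(\sC_R),\quad I_R=I(\sC_R),
\]
so that $\tau\leq\tau_R$. For $L<k\leq2L$ let
\[
g_k(q)=\max\bigl\{0,\min\{1,\,2-2^k|q-p|\}\bigr\}.
\]
This function is $2^k$-Lipschitz, equals $1$ when $|q-p|\leq2^{-k}$, and vanishes when $|q-p|\geq2^{1-k}$. Let $\chi(q)$ be the point of $[p-\eps,p]$ closest to $q$. Define nonnegative local functions
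\[
H_k=g_k(\tau),\qquad H=\frac1L\sum_{k=L+1}^{2L}H_k,\qquad u=\frac{\chi(\tau_R)-\chi(\tau)}{\eps}.
\]

Suppose that $\omega^p\in\sW_n\setminus\sC$, so that $\tau\leq p\leq\tau_R$. If $\tau\geq p-\eps$ then $H=1$, and otherwise $u=1$. In either case $H+u\geq1$. By Lemma~\ref{lem:hitting},
\begin{equation}\label{eq:reduction}
\P\bigl(\omega_t\in\sW_n\setminus\sC\text{ for some }t\in[0,1]\bigr)\leq8\|H+u\|^2\leq16\|H\|^2+16\|u\|^2
\end{equation}
for every $R$. We bound the two terms separately.

\medskip\noindent\emph{The norm of $u$.}
We have $0\leq u\leq1$ and
\[
\E[u]=\frac1\eps\int_{p-\eps}^p\bP_q(\sW_n\setminus\sC_R)\,dq\xrightarrow[R\to\infty]{}\frac1\eps\int_{p-\eps}^p\bP_q(\sW_n\setminus\sC)\,dq.
\]
The event $\sW_\infty\setminus\sC$ is independent of the state of $e$. If it occurs and $e$ is closed, then there are two infinite clusters. By admissibility, $\bP_q(\sW_\infty\setminus\sC)=0$ for $q\in(p-\eps,p)$. Hence \eqref{eq:first} allows us to fix $R$ such that $\E[u^2]\leq\E[u]\leq Cn^{-1/2}$.

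Lemma~\ref{lem:threshold}(i) gives $\sum_j|\Delta_ju|\leq(I+I_R)/\eps$. By \eqref{eq:exchange}, Cauchy--Schwarz and Lemma~\ref{lem:threshold}(ii),
\[
\cE(u)\leq\frac2\eps\,\E\bigl[(I+I_R)u\bigr]\leq\frac{16}\eps\,\E[u^2]^{1/2}\leq Cn^{1/5-1/4}.
\]
Therefore
\begin{equation}\label{eq:u}
\|u\|^2\leq Cn^{-1/20}.
\end{equation}

\medskip\noindent\emph{The norm of $H$.}
For $L<k\leq2L$ set
\[
\pi_k=\P\bigl(|\tau-p|\leq2^{1-k}\bigr)=\bP_{p+2^{1-k}}(\sW_n)-\bP_{p-2^{1-k}}(\sW_n).
\]
Both parameters lie in $[\rho,1-\rho]$, and they differ by at most $1/16$. We use \eqref{eq:first} to replace $\sW_n$ by $\sW_\infty$ and then apply \eqref{eq:second}. Since $n^{-1/2}\leq2^{-k}$, this gives
\begin{equation}\label{eq:pik}
\E[H_k]\leq\pi_k\leq C2^{-k}\log k+Cn^{-1/2}\leq C2^{-k}\log L.
\end{equation}
In particular, $\E[H^2]\leq\E[H]\leq C2^{-L}\log L$.

To estimate $\cE(H)$, fix $L<k\leq\ell\leq2L$ and put
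\[
A_{k,\ell}=\sum_j\E|\Delta_jH_k\,\Delta_jH_\ell|.
\]
We bound $A_{k,\ell}$ in two ways. First, $|\Delta_jH_\ell|\leq1$, so Lemma~\ref{lem:threshold}(i) and Russo's formula give
\begin{equation}\label{eq:near}
A_{k,\ell}\leq\int_0^1|g_k'(q)|\,\frac{d}{dq}\bP_q(\sW_n)\,dq\leq2^k\pi_k\leq C\log L.
\end{equation}
Second, Lemma~\ref{lem:threshold}(i) gives $\sum_j|\Delta_jH_k|\leq2^kI$, so that $A_{k,\ell}\leq2^{k+1}\E[IH_\ell]$ by \eqref{eq:exchange}. By \eqref{eq:pik} and Lemma~\ref{lem:threshold}(ii),
\[
\E[IH_\ell]\leq4\ell\,\pi_\ell+\E\bigl[I\one(I>4\ell)\bigr]\leq4\ell\,\pi_\ell+(8\ell+4)e^{-2\ell}\leq C2^{-\ell}L\log L.
\]
Together with \eqref{eq:near}, this shows that
\[
A_{k,\ell}\leq C\log L\cdot\min\bigl\{1,\,L2^{k-\ell}\bigr\}.
\]
Since $\sum_{i\geq0}\min\{1,L2^{-i}\}\leq C\log L$, we conclude that
\[
\cE(H)\leq\frac2{L^2}\sum_{L<k\leq\ell\leq2L}A_{k,\ell}\leq C\,\frac{(\log L)^2}{L}.
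\]
Thus $\|H\|^2\leq C(\log L)^2/L$. Substituting this bound and \eqref{eq:u} into \eqref{eq:reduction} proves the proposition.
\end{proof}

\section{Proof of Theorems~\ref{thm:amenable} and \ref{thm:unimodular}}

It remains to pass from two infinite clusters meeting at a given bond to two infinite clusters anywhere. We do this by opening a path one bond at a time, as in the surgery argument of \cite{Hut}.

\begin{proof}[Proof of Theorem~\ref{thm:unimodular}]
Write $\sS(e,x,y)=\sW_\infty\setminus\sC$. This event is contained in $\sW_n\setminus\sC$ for every $n$, so Proposition~\ref{prop:dynamical} gives
\begin{equation}\label{eq:polar}
\P\bigl(\omega_t\in\sS(e,x,y)\text{ for some }t\in[0,1]\bigr)=0.
\end{equation}
For a finite set $B$ of bonds, let $\omega\cup B$ be obtained from $\omega$ by opening every bond of $B$. The process $(\omega_t\cup B)_{t\in[0,1]}$ has the law of $(\omega_t)_{t\in[0,1]}$ conditioned on every bond of $B$ being open throughout $[0,1]$. This conditioning has positive probability. Hence \eqref{eq:polar} also holds with $\omega_t\cup B$ in place of $\omega_t$. There are only countably many choices of $(B,e,x,y)$, so almost surely
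\begin{equation}\label{eq:all}
\omega_t\cup B\notin\sS(e,x,y)\qquad\text{for all }t\in[0,1]\text{ and all }B,e,x,y.
\end{equation}

Now suppose that a configuration $\omega$ has two distinct infinite clusters, containing points $v$ and $v'$ respectively. Choose a chain of bonds $e_1,\dots,e_r$ from $v$ to $v'$. Let $i$ be minimal such that $v$ and $v'$ are connected in $\omega\cup\{e_1,\dots,e_i\}$, and put $B=\{e_1,\dots,e_{i-1}\}$. In $\omega\cup B$ the bond $e_i$ is closed, the clusters of $v$ and $v'$ are distinct and infinite, and both contain a point of $e_i$. Thus $\omega\cup B\in\sS(e_i,x,y)$ for some $x,y\in e_i$.

By \eqref{eq:all}, almost surely no $\omega_t$ with $t\in[0,1]$ has two infinite clusters. Stationarity extends this to all $t\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amenable}]
The cases $p=0$ and $p=1$ are trivial. An amenable transitive graph is unimodular \cite{SW}, and for each $q$ it has almost surely at most one infinite cluster \cite{BK,LP}. Every $p\in(0,1)$ is therefore admissible, and Theorem~\ref{thm:unimodular} applies.
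\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:number}]
We may assume that $0<p<1$, and we use two known facts.
\begin{itemize}
\item For each parameter, the number of infinite clusters is almost surely a constant in $\{0,1,\infty\}$ \cite{NS}.
\item On a unimodular transitive graph, if $p_c<p_1<p_2$, then under the monotone coupling every infinite $p_2$-cluster almost surely contains an infinite $p_1$-cluster. Consequently the infinite cluster is unique at every parameter above $p_u$ \cite{HP}.
\end{itemize}
For $s>0$, let $\omega^-$ consist of the bonds that are open throughout $[0,s]$, and let $\omega^+$ consist of those that are open at some time in $[0,s]$. Then $\omega^-\subseteq\omega_t\subseteq\omega^+$ for all $t\in[0,s]$. The pair $(\omega^-,\omega^+)$ is the monotone coupling at the parameters $p^-=pe^{-(1-p)s}$ and $p^+=1-(1-p)e^{-ps}$. Take $s$ small enough that $[p^-,p^+]$ contains neither $p_c$ nor $p_u$.

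If $p<p_c$, then $\omega^+$ has no infinite cluster, and so neither does $\omega_t$. If $p_c<p<p_u$, then $\omega^+$ has infinitely many infinite clusters and each contains an infinite cluster of $\omega^-$, so $\omega_t$ has infinitely many. If $p>p_u$, then $\omega^-$ has an infinite cluster, so $\omega_t$ has at least one, and Theorem~\ref{thm:unimodular} shows that it has exactly one. These conclusions hold simultaneously for all $t\in[0,s]$, and hence for all $t\geq0$ by stationarity.
\end{proof}

\section{Closing remarks}

\begin{remark}
We do not decide whether critical dynamical percolation on $\Z^d$ has any exceptional times of percolation when $3\leq d\leq10$. They are expected to exist in low dimensions. Theorem~\ref{thm:amenable} says that at any such time there is exactly one infinite cluster.
\end{remark}

\begin{remark}
Unimodularity was used only in Section~\ref{sec:static}. The argument of Section~\ref{sec:dynamical} also has some room to spare. If $\log\log(1/\delta)$ in \eqref{eq:second} is replaced by $(\log(1/\delta))^\gamma$ with $\gamma<1$, then the same computation gives $\cE(H)\leq CL^{\gamma-1}\log L$, which still tends to zero. We do not expect the logarithmic rate in Theorem~\ref{thm:dynamical} to be optimal on $\Z^d$.
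\end{remark}

\begin{remark}
Our method does not cover $p=p_u$ when $p_c<p_u$, even on graphs where the infinite cluster is unique at $p_u$. The difficulty is in the bound on $\|u\|$, which uses uniqueness just below $p$. It would be interesting to know whether uniqueness at $p_u$ can fail at exceptional times.
\end{remark}

\end{document}
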